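\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}

\title{Matrix Multiplication Verification Beyond Sparse Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Matrix Multiplication Verification Problem} (MMV) asks whether three $n\times n$ matrices satisfy $AB=C$. Work on solving it deterministically, faster than by multiplying, has concentrated on the case where the error $AB-C$ has at most $n^{\delta}$ non-zero entries. Bennett, Gajulapalli, Golovnev, and Warton (RANDOM, 2024) obtained the running time exponent $\omega(1,1,\delta/2)$, and Graia (2026) lowered it to $\omega(1,1,\delta-1)$ for $\delta\ge1$.

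We replace sparsity by much weaker promises, over the integers and over finite fields. Let $\beta(\rho):=1-\rho+\omega(\rho,1,\rho)\le 2+\rho^2/4$. First, we give a deterministic algorithm for errors that are the \emph{sum of an $n^{\delta}$-sparse matrix and a matrix of rank $n^{\rho}$}. For $1\le\rho+\delta\le2$ its exponent is $\max\{\omega(1,1,\rho+\delta-1),\beta(\rho)\}$. Second, with a short advice string, the exponent drops to $\max\{\omega(1,1,\delta-1),\beta(\rho)\}$ for all $1\le\delta\le2$, and the low-rank matrices can be replaced by \emph{any} set of $2^{n^{1+\rho}}$ matrices. This rests on a randomized algorithm for unrestricted MMV with exponent $\beta(\rho)$ and error probability $2^{-n^{1+\rho}}$.

We also prove matching barriers. The last two exponents are optimal among algorithms that encode $A$ and $B$ and then compute any fixed set of entries of the product. Lowering the term $\omega(1,1,\rho+\delta-1)$ with an explicit linear test would improve the known explicit rigid matrices by a polynomial factor.
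\end{abstract}

\section{Introduction}

In the \emph{Matrix Multiplication Verification Problem} (MMV), the input consists of $n\times n$ matrices $A$, $B$, $C$, and the question is whether the \emph{error} $E:=AB-C$ is zero. Freivalds's randomized algorithm~\cite{Fre79} answers it in $\Ot(n^2)$ time. The fastest known deterministic algorithm computes $AB$, in time roughly $n^{\omega}$. By a recent result, $\omega\le 9/4$~\cite{Ope26,ABZ26}. When comparing running times, we assume that $\omega>2$.

Faster deterministic algorithms exist if $E$ is promised to have at most $n^{\delta}$ non-zero entries. K\"unnemann~\cite{Kun18} achieved time $\Ot(n^2+n^{1+\delta})$. The main theorem of Bennett, Gajulapalli, Golovnev, and Warton~\cite{BGGW24} achieves exponent $\omega(1,1,\delta/2)$, which is below $\omega$ for every $\delta<2$. Here $\omega(\cdot,\cdot,\cdot)$ is the rectangular matrix multiplication exponent. The best bound to date is Graia's~\cite{Gra26}: exponent $\omega(1,1,\delta-1)$ for $\delta\ge1$.

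There is little room left under this promise. It allows $n^{\delta-1}$ rows of $E$ to be arbitrary, so a better exponent would mean verifying a rectangular product faster than computing it. For algebraic algorithms over the reals, that is ruled out by a theorem of Chen~\cite{Che26}.

The promise itself, however, is restrictive. Suppose that Alice asks Bob to compute $AB$, and that a single column of $A$ is corrupted on its way to him. Then $E$ has rank one, but all $n^2$ of its entries may be non-zero. If some entries of Bob's answer are corrupted as well, then $E$ is in general neither sparse nor of low rank. We therefore ask which promises on $E$ allow verification that is faster than multiplication, and how much faster.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Algorithm} & \textbf{Promise on $AB-C$} & \textbf{Exponent} & \textbf{Type}\\ \hline
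Matrix multiplication & none & $\omega$ & deterministic\\ \hline
\cite{Kun18} & $n^\delta$-sparse & $\max\{2,1+\delta\}$ & deterministic\\ \hline
\cite{BGGW24} & $n^\delta$-sparse & $\mu(\delta/2)$ & deterministic\\ \hline
\cite{Gra26} & $n^\delta$-sparse & $\mu(\delta-1)$ & deterministic\\ \hline
Implicit in \cite{FS12} & rank $n^\rho$ & $2+\rho$ & deterministic\\ \hline
\textbf{Theorem~\ref{thm:det-intro}} & $n^\delta$-sparse $+$ rank $n^\rho$ & $\max\{\mu(\rho+\delta-1),\beta(\rho)\}$ & deterministic\\ \hline
\textbf{Theorem~\ref{thm:advice-intro}} & $n^\delta$-sparse $+$ member of $\cE$ & $\max\{\mu(\delta-1),\beta(\rho)\}$ & det.\ with advice\\ \hline
\textbf{Theorem~\ref{thm:rand-intro}} & none & $\beta(\rho)$ & error $2^{-n^{1+\rho}}$\\ \hline
\end{tabular}
\caption{Algorithms for MMV. The functions $\mu$ and $\beta$ are defined in~\eqref{eq:mu-beta}, and $\cE$ is an arbitrary set of at most $2^{n^{1+\rho}}$ matrices.}
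\label{tbl:algs}
\end{table}

\subsection{Our Results}

We give three algorithms, listed in Table~\ref{tbl:algs}, and two barriers. In all three algorithms the input matrices are over a ring $R$, which is either $\Z$, with entries of magnitude at most $n^c$, or a finite field $\F_q$ with $q\le n^c$. The parameters $c>0$, $0\le\rho\le1$, $0\le\delta\le2$, and $\eps>0$ are arbitrary constants. We write
\begin{equation}\label{eq:mu-beta}
\mu(x):=\omega(1,1,x)\quad(0\le x\le1),\qquad\qquad \beta(\rho):=1-\rho+\omega(\rho,1,\rho),
\end{equation}
and set $\mu(x):=2$ for $x<0$ and $\mu(x):=\omega$ for $x>1$. By convexity, $\mu(x)<\omega$ for $x<1$ and $\beta(\rho)<\omega$ for $\rho<1$. The current bounds on rectangular exponents (Theorem~\ref{thm:rect}) give
\[
\mu(x)=2\ \text{ for } x\le\tfrac12,\qquad \mu(x)\le1+x+\frac1{4x}\ \text{ for }\tfrac12\le x\le1,\qquad \beta(\rho)\le2+\frac{\rho^2}{4}.
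\]

\subsubsection{Algorithms}

A vector or matrix is \emph{$t$-sparse} if it has at most $t$ non-zero entries. A matrix $E\in R^{n\times n}$ is \emph{$(r,t)$-non-rigid} if $E=L+S$ for some $L,S\in R^{n\times n}$ such that $\rank L\le r$ and $S$ is $t$-sparse. Our first algorithm handles non-rigid errors. It is not given $L$ or $S$.

\begin{theorem}[Deterministic MMV for non-rigid errors]\label{thm:det-intro}
Under the promise that $AB-C$ is $(n^\rho,n^\delta)$-non-rigid, MMV can be solved deterministically in time
$O\bigl(n^{\max\{\mu(\rho+\delta-1),\,\beta(\rho)\}+\eps}\bigr)$.
\end{theorem}

The case $\rho=0$ contains the main theorem of~\cite{BGGW24} and the bound for MMV that follows from~\cite{Gra26}. In general, the algorithm is polynomially faster than matrix multiplication whenever $\rho<1$ and $\rho+\delta<2$. For example, for an error of rank $n^{1/4}$ together with $n^{5/4}$ corrupted entries, the exponent is at most $2+1/64$. We know of no earlier bound below $\omega$ for such errors.

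Our second algorithm removes the restriction $\rho+\delta<2$, and it does not need the dense part of the error to have any algebraic structure. In exchange it uses an advice string, which is fixed once and then works for all inputs of size $n$.

\begin{theorem}[MMV for arbitrary families of errors]\label{thm:advice-intro}
Let $\cE\subseteq R^{n\times n}$ be any set of at most $2^{n^{1+\rho}}$ matrices, or the set of all matrices of rank at most $n^\rho$. Under the promise that $AB-C$ differs from some member of $\cE$ in at most $n^\delta$ entries, MMV can be solved deterministically in time
$O\bigl(n^{\max\{\mu(\delta-1),\,\beta(\rho)\}+\eps}\bigr)$
with $\Ot(n^{1+\rho})$ bits of advice. All but an $O(2^{-n})$ fraction of the strings of this length are valid advice.
\end{theorem}

So, with advice, \emph{every} promise that leaves at most $2^{n^{2-\Omega(1)}}$ possible errors allows verification polynomially faster than $n^\omega$. Examples include errors computed by small circuits and errors of small Kolmogorov complexity. To compare with~\cite{BGGW24}, let $1<\delta<2$. There are $2^{\Ot(n^\delta)}$ errors that are $n^\delta$-sparse, and the current bound on their exponent is $\mu(\delta/2)\le2+(\delta-1)^2/(2\delta)$. Theorem~\ref{thm:advice-intro} gives the smaller bound $2+(\delta-1)^2/4$ for an arbitrary family of that size.

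Theorem~\ref{thm:advice-intro} is derived from a strong form of error reduction for Freivalds's algorithm.

\begin{theorem}[Randomized MMV with very small error]\label{thm:rand-intro}
There is a randomized algorithm for MMV, with no promise, that runs in time $O(n^{\beta(\rho)+\eps})$ and uses $O(n^{1+\rho})$ random bits. It always accepts if $AB=C$, and otherwise accepts with probability at most $2^{-n^{1+\rho}}$.
\end{theorem}

For comparison, running Freivalds's test on $n$ vectors reaches error $2^{-n}$ and already costs a full matrix product. One can instead encode both sides of $E$ with a good code and sample $n^{1+\rho}$ entries, which has exponent $2+\rho$. Theorem~\ref{thm:rand-intro} brings this down to $2+\rho^2/4$. An algorithm with this error bound and fewer than $n^{1+\rho}$ random bits would never err, so the number of random bits is optimal up to a constant factor unless MMV can be solved deterministically in the same time.

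\paragraph{Algorithmic techniques.}
Like the algorithms of~\cite{BGGW24,Gra26}, ours check identities $PEQ^T=0$, which they evaluate as $(PA)(BQ^T)-PCQ^T$. Let $V$ be a Vandermonde matrix. A non-zero error of rank $r$ is visible in one of $O(n/r)$ diagonal blocks of $VEV^T$ of size $2r$. The exponent $\beta$ is the cost of computing these blocks. A non-zero $t$-sparse error is visible in one of $O(\log n)$ rectangles of $VEV^T$ of area about $t$.

For $E=L+S$, the two parts can cancel in either test. To prove Theorem~\ref{thm:det-intro}, we filter the columns of $S$ by weight and obtain a dichotomy. Either $S$ has rank $O(r\log n)$, and then so does $E$. Or some rectangle of $VSV^T$ of area about $rt$ has rank greater than $r$, and then $L$ cannot cancel it.

For Theorem~\ref{thm:rand-intro}, the obstacle is that a random vector misses an error of rank $k$ with probability as large as $2^{-k}$. We construct a linear map $\Phi$ that \emph{amplifies rank}: if $\rank E\ge r$, then $\rank\Phi(E)>n/2$. Although $\Phi(E)$ is too expensive to write down, its block Toeplitz structure lets us multiply it by $2r$ vectors at the cost of the diagonal test. The proof of amplification uses subspace designs twice, with a row reduction over a power series ring in between.

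\subsubsection{Barriers}

\paragraph{Optimality among entry tests.}
An \emph{entry test} fixes matrices $P,Q$ of any height and a set $G$ of positions, and checks that $PEQ^T$ vanishes on $G$. We charge it only for the multiplications needed to compute the entries in $G$ of a product with inner dimension $n$. The algorithms in Table~\ref{tbl:algs}, used as verifiers, all have this form. Unlike the barrier in~\cite{BGGW24}, this model allows arbitrary sharing of work between entries, and so it covers selected-entry algorithms in the spirit of~\cite{AV26}.

We show that detecting all errors of rank $n^\rho$ costs $\Omega(n^{\beta(\rho)})$ (Theorem~\ref{thm:entry}). As a result, \emph{the exponents in Theorems~\ref{thm:advice-intro} and~\ref{thm:rand-intro} are exactly optimal for entry tests}, whatever the true values of $\omega(\cdot,\cdot,\cdot)$ are (Corollary~\ref{cor:optimal}).

\paragraph{A rigidity barrier to removing the advice.}
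For non-rigid errors, the one difference between the exponents of Theorems~\ref{thm:det-intro} and~\ref{thm:advice-intro} is $\mu(\rho+\delta-1)$ versus $\mu(\delta-1)$. We show that any polynomial-time constructible linear test with exponent below $\mu(\rho+\delta-1)$ yields explicit matrices of rigidity $n^{2+\Omega(1)}/r$ for rank $r=n^\rho$ (Theorem~\ref{thm:rigidity}). The classical explicit bound is $\Omega((n^2/r)\log(n/r))$~\cite{Fri93,SSS97}, and improving it by a polynomial factor is a long-standing open problem.

\subsection{Related Work}

The closest works are~\cite{BGGW24}, its extension to output-sparse multiplication~\cite{BGGW25}, and~\cite{Gra26}. The last two do more than verify: they compute a sparse product, over any ring. Rectangles indexed by dyadic column weights appear in~\cite{BGGW25,Gra26}, and the case $r=0$ of our Lemma~\ref{lem:rectangles} is the verification analog of Graia's nested sketch. For purely sparse errors we match Graia's exponent and do not improve it.

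Linear measurements that detect low-rank matrices are parity checks of rank-metric codes~\cite{Rot91}. Forbes and Shpilka~\cite{FS12} gave $O(nr)$ such measurements of the form $u^TEv$ with Vandermonde vectors $u,v$. Computing them as separate inner products gives the exponent $2+\rho$ in Table~\ref{tbl:algs}. Our diagonal test is a variant of their construction, arranged for fast matrix multiplication. We analyze it with the subspace designs of Guruswami and Kopparty~\cite{GK16}; see also~\cite{FG15}.

The degeneration in the proof of Theorem~\ref{thm:entry} is the separation argument from the proof that $\omega\le9/4$~\cite{Ope26}, carried out with polynomial multiplication as in~\cite{ABZ26}. We use it here to prove a lower bound.

\subsection{Open Questions}

We do not derandomize Freivalds's algorithm without a promise. In view of~\cite{Che26}, doing so in time $O(n^{\omega-\eps})$ would need techniques that do not extend to algebraic algorithms over the reals. We also do not know whether Theorem~\ref{thm:entry} holds for all linear tests, or whether non-rigid errors can be \emph{corrected} within the time of Theorem~\ref{thm:det-intro}.

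\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Logarithms are to base $2$ unless indicated. The \emph{weight} of a vector is its number of non-zero entries.

\subsection{Matrix Multiplication}

Let $\langle a,b,c\rangle$ be the tensor of the product of an $a\times b$ matrix and a $b\times c$ matrix. The exponent $\omega(x,y,z)$ is the infimum of all $\tau$ such that $\langle\lceil n^x\rceil,\lceil n^y\rceil,\lceil n^z\rceil\rangle$ has rank $O(n^\tau)$. Counting all arithmetic operations gives the same value. The function $\omega(\cdot,\cdot,\cdot)$ is symmetric, convex, non-decreasing, and $1$-Lipschitz in each argument, and it does not change when the field is extended~\cite{LR83,BCS97}. Since $\omega(x,y,z)\ge x+y$, both $\mu$ and $\beta$ are at least $2$.

For the algorithms we use the exponents over $\Q$. They also apply over any field with $\poly(n)$ elements, since a product over such a field lifts to $O(\log^2 n)$ products of integer matrices with $O(\log n)$-bit entries. When $R$ is a fixed finite field, the exponents of that field may be used instead.

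We need the next theorem only to state numerical bounds.

\begin{theorem}[{\cite{Ope26,Uzn26}; see \cite[Theorem 1.2]{ABZ26}}]\label{thm:rect}
Over every field, and for all $x\ge y\ge z\ge0$, we have $\omega(x,y,z)=x+y$ if $z(x+y)\le xy$, and $\omega(x,y,z)\le(xy+yz+zx)^2/(4xyz)$ otherwise.
\end{theorem}

The following consequence of convexity is also used in~\cite{BGGW25,Gra26}.

\begin{lemma}\label{lem:area}
Let $\sigma\ge0$ be a constant. If $a,b\le n$ and $ab=O(n^\sigma+n)$, then an $a\times2n$ matrix can be multiplied by a $2n\times b$ matrix with $O(n^{\mu(\sigma-1)+\eps})$ operations.
\end{lemma}

\begin{proof}
We may assume that $1\le\sigma\le2$. After splitting into $O(1)$ products, we have $a\le n^x$ and $b\le n^y$ for some $x,y\le1$ with $x+y=\sigma$. The point $(x,1,y)$ is a convex combination of $(1,1,\sigma-1)$ and $(\sigma-1,1,1)$, so $\omega(x,1,y)\le\mu(\sigma-1)$. Rounding $x$ and $y$ up to multiples of $\eps/4$ shows that finitely many algorithms cover all shapes.
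\end{proof}

Our barriers use the rectangular form of Sch\"onhage's asymptotic sum inequality.

\begin{theorem}[\cite{Sch81,LR83}]\label{thm:asi}
Let $p,a,b,c\ge1$ and $n\ge2$ be integers. The direct sum of $p$ copies of $\langle a,b,c\rangle$ has border rank at least $p\cdot n^{\omega(\log_na,\,\log_nb,\,\log_nc)}$.
\end{theorem}

\subsection{Matrix Multiplication Verification}\label{sec:standard}

We bring the input into a standard form in three steps.

First, suppose that $R=\Z$. For large $n$, the entries of $E$ have magnitude less than $n^{2c+2}$. Hence $E=0$ if and only if $E$ vanishes modulo each of the first $\lceil2c+2\rceil$ primes above $6n$, which a sieve finds in $\Ot(n)$ time. We run the finite field algorithm modulo each of these primes, with the same random bits or advice, and accept if all runs accept. Reduction modulo a prime does not increase rank, sparsity, or the size of a set of matrices, so our promises are preserved.

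Second, we arrange that the field, from now on called $\K$, has $\poly(n)$ elements and contains a known element $g$ of multiplicative order at least $6n$. If the given field has at most $6n$ elements, we pass to its smallest extension with more than $6n$ elements, which can be constructed in $\Ot(n)$ time~\cite{Sho90}. The integer $|\K|-1$ has $n^{o(1)}$ divisors, so only $n^{1+o(1)}$ elements have order below $6n$. Trying elements one at a time therefore finds $g$ in $n^{2+o(1)}$ time. An operation in $\K$ takes $\poly(\log n)$ time.

Third, as in~\cite{Kun18}, we replace $A$ by $(A\mid-I)$ and $B$ by the matrix with $B$ stacked on top of $C$. Thus, throughout Section~\ref{sec:algs},
\[
E=AB,\qquad A\in\K^{n\times2n},\quad B\in\K^{2n\times n}.
\]

\subsection{Coding Theory}

Let $V\in\K^{6n\times n}$ be the Vandermonde matrix with $V_{i,j}=g^{ij}$, where indices start at $0$. If we view $u\in\K^n$ as the polynomial $u(x)=\sum_ju_jx^j$, then $(Vu)_i=u(g^i)$. Evaluation and interpolation of polynomials take quasi-linear time~\cite{GG13}, so $VA$ and $BV^T$ can be computed in $\Ot(n^2)$ time.

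For $a\le n$, let $H_a$ consist of the first $a$ rows of $V$. This is a parity-check matrix of a Reed--Solomon code: any $a$ of its columns are linearly independent.

For a parameter $1\le r\le n$, set $m:=\lceil2n/r\rceil$, and note that $2rm\le6n$. We cut the first $2rm$ rows of $V$ into consecutive blocks
\[
F_0,\dots,F_{m-1}\in\K^{2r\times n}.
\]
The kernels of these blocks form a subspace design~\cite{GK16}. We include the short proof of the version that we need.

\begin{lemma}[\cite{GK16}]\label{lem:design}
If $M\in\K^{n\times k}$ has rank $k$, where $1\le k\le r$, then $\sum_{i=0}^{m-1}\rank(F_iM)>km/2$.
\end{lemma}

\begin{proof}
After column operations, the columns of $M$ are monic polynomials $u_1,\dots,u_k$ of distinct degrees $d_1,\dots,d_k<n$. Let $W(x)$ be the $k\times k$ matrix with entries $u_b(g^ax)$, for $0\le a<k$ and $b\in[k]$. The coefficient of $x^{d_1+\dots+d_k}$ in $\det W(x)$ is the Vandermonde determinant of the distinct elements $g^{d_b}$. So $\det W(x)$ is a non-zero polynomial of degree less than $kn$.

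Let $e_i:=k-\rank(F_iM)$. For $0\le j\le2r-k$, every row of $W(g^{2ri+j})$ is a row of $F_iM$. Hence this matrix has corank at least $e_i$, and $\det W(x)$ vanishes at $g^{2ri+j}$ with multiplicity at least $e_i$. These points are distinct, and there are more than $r$ of them for each $i$. Therefore $\sum_ie_i<kn/r\le km/2$.
\end{proof}

\subsection{Matrix Rigidity}

The \emph{rigidity} $\cR_r(M)$ of a matrix $M$ over a field is its Hamming distance from the set of matrices of rank at most $r$~\cite{Val77}. So $M$ is $(r,t)$-non-rigid exactly when $\cR_r(M)\le t$.

\section{Fast Matrix Multiplication Verification Without Sparsity}\label{sec:algs}

We prove Theorem~\ref{thm:det-intro} in Section~\ref{sec:det}, Theorem~\ref{thm:rand-intro} in Section~\ref{sec:rand}, and Theorem~\ref{thm:advice-intro} in Section~\ref{sec:advice}. Every test below checks that a linear function of $E$ vanishes, so $E=0$ always passes.

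\subsection{Deterministic MMV for Non-Rigid Errors}\label{sec:det}

Let $\lambda:=\lceil\log n\rceil$. Our algorithm combines the two tests in Figure~\ref{fig:det}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Diagonal}$(r)$, for an integer $1\le r\le n$:
\begin{quote}
Form the blocks $F_i$ with parameter $r$. Pass if $F_iEF_i^T=0$ for all $0\le i<m$.
\end{quote}
\textsc{Rectangles}$(r,t)$, for integers $r\ge0$ and $t\ge1$:
\begin{quote}
Let $a_j:=\min\{n,(2r+1)2^j\}$ and $b_j:=\min\{n,\lceil2t/2^j\rceil\}$.\\
Pass if $H_{a_j}EH_{b_j}^T=0$ for all $0\le j\le\lambda$.
\end{quote}
\end{minipage}}
\caption{\textsc{The two deterministic tests.}}
\label{fig:det}
\end{figure}

\begin{lemma}\label{lem:diagonal}
If $1\le\rank E\le r$, then $E$ fails \textsc{Diagonal}$(r)$.
\end{lemma}

\begin{proof}
Write $E=MN^T$, where $M,N\in\K^{n\times k}$ both have rank $k=\rank E$. By Sylvester's rank inequality,
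\[
\rank(F_iEF_i^T)\ge\rank(F_iM)+\rank(F_iN)-k .
\]
By Lemma~\ref{lem:design}, the sum of the right-hand side over $i$ is positive.
\end{proof}

The next lemma says that if a sparse matrix has large rank, then so does one of its rectangles.

\begin{lemma}\label{lem:rectangles}
Let $S\in\K^{n\times n}$ be $t$-sparse with $\rank S>r(\lambda+1)$, and let $a_j,b_j$ be as in \textsc{Rectangles}$(r,t)$. Then $\rank(H_{a_j}SH_{b_j}^T)>r$ for some $0\le j\le\lambda$.
\end{lemma}

\begin{proof}
For $-1\le j\le\lambda$, let $U_j$ be the span of the columns of $S$ of weight at most $2^j$. Then $U_{-1}=0$, and $U_\lambda$ is the column space of $S$. Since $\dim U_\lambda>r(\lambda+1)$, there is a least $j\ge0$ with $\dim U_j-\dim U_{j-1}\ge r+1$. Write $a=a_j$ and $b=b_j$.

By minimality, $U_{j-1}$ has a basis made up of at most $r$ columns of weight at most $2^i$ for each $0\le i<j$. Add $r+1$ columns of weight at most $2^j$ that are independent modulo $U_{j-1}$, and let $U$ be the resulting span. All vectors of $U$ are supported on a common set of size at most
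\[
\min\{n,\ r(2^j-1)+(r+1)2^j\}\le a ,
\]
so $H_a$ is injective on $U$. Let $\pi$ be a linear map on $\K^a$ with kernel $H_aU_{j-1}$. The images of the $r+1$ added columns under $\pi H_a$ are then independent, and so $\rank(\pi H_aS)\ge r+1$.

The map $\pi H_a$ sends every column of $S$ of weight at most $2^{j-1}$ to zero. At most $b$ columns of $S$ have larger weight, so $\pi H_aS$ has at most $b$ non-zero columns. The corresponding rows of $H_b^T$ are independent. Hence
\[
\rank(H_aSH_b^T)\ge\rank(\pi H_aSH_b^T)=\rank(\pi H_aS)\ge r+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det-intro}]
Let $r:=\lfloor n^\rho\rfloor$, $t:=\lfloor n^\delta\rfloor$, and $r':=\min\{n,r(\lambda+2)\}$. The algorithm accepts if $E$ passes both \textsc{Diagonal}$(r')$ and \textsc{Rectangles}$(r,t)$.

Suppose that $E=L+S\ne0$, where $\rank L\le r$ and $S$ is $t$-sparse. If $\rank S\le r(\lambda+1)$, then $\rank E\le r'$, and $E$ fails the first test by Lemma~\ref{lem:diagonal}. Otherwise, Lemma~\ref{lem:rectangles} gives an index $j$ with
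\[
\rank(H_{a_j}SH_{b_j}^T)>r\ge\rank(H_{a_j}LH_{b_j}^T).
\]
These two matrices cannot sum to zero, so $E$ fails the second test.

For the running time, all of the matrices $F_iA$, $BF_i^T$, $H_{a_j}A$, and $BH_{b_j}^T$ are submatrices of $VA$ or $BV^T$. The first test then consists of $O(n^{1-\rho})$ products of shape $\langle2r',2n,2r'\rangle$ with $r'=\Ot(n^\rho)$, which take $O(n^{\beta(\rho)+\eps})$ time in total. The second consists of $\lambda+1$ products of shape $\langle a_j,2n,b_j\rangle$, where
\begin{equation}\label{eq:area}
a_jb_j\le2(2r+1)t+n .
\end{equation}
By Lemma~\ref{lem:area}, these take $O(n^{\mu(\rho+\delta-1)+\eps})$ time.
\end{proof}

\subsection{Randomized MMV with Very Small Error}\label{sec:rand}

Fix $1\le r\le n$ and the corresponding blocks $F_0,\dots,F_{m-1}$. By entrywise interpolation, there is a unique matrix polynomial
\[
F(z)=\sum_{d=0}^{m-1}D_dz^d\in\K[z]^{2r\times n}\qquad\text{with}\qquad F(g^i)=F_i\quad(0\le i<m).
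\]
Set $D_d:=0$ for $d\notin\{0,\dots,m-1\}$.

\begin{definition}[Rank amplifier]
For $E\in\K^{n\times n}$, let $\Phi(E)$ be the block matrix over $\K$ whose $(e,\ell)$ block, for $0\le e\le2m-2$ and $0\le\ell<m$, is the $2r\times2r$ matrix $D_{e-\ell}EF_\ell^T$.
\end{definition}

\begin{lemma}\label{lem:amplify}
If $\rank E\ge r$, then $\rank\Phi(E)>n/2$.
\end{lemma}

\begin{proof}
Identify a column vector with blocks $v_0,\dots,v_{2m-2}\in\K^{2r}$ with the polynomial vector $\sum_ev_ez^e$. The $\ell$th block column of $\Phi(E)$ then becomes $z^\ell F(z)EF_\ell^T$. We must find more than $n/2$ columns of these matrices that are linearly independent over $\K$.

Let $k:=\lfloor r/2\rfloor+1$, so that $r/2<k\le r$. Lemma~\ref{lem:design}, applied to $r$ independent columns of $E$, gives an index $i$ with $\rank(F_iE)\ge k$. Since $F(g^i)=F_i$, the matrix $F(z)E$ has a non-zero $k\times k$ minor. Let $Y(z)\in\K[z]^{k\times n}$ consist of the $k$ rows of $F(z)E$ that this minor uses.

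Among the non-singular $k\times k$ submatrices of $Y(z)$, let $N(z)$ be one whose determinant has the least order of vanishing at $z=0$. Put $Z(z):=N(z)^{-1}Y(z)$. By Cramer's rule, each non-zero entry of $Z(z)$ is, up to sign, a $k\times k$ minor of $Y(z)$ divided by $\det N(z)$. By the choice of $N(z)$, each entry is therefore a power series in $z$. Moreover, $Z(z)$ contains the $k\times k$ identity matrix, so $Z(0)$ has rank $k$.

Selecting the $k$ chosen coordinates and then multiplying by $N(z)^{-1}$ is a $\K$-linear map from $\K[z]^{2r}$ to $\K(z)^k$. It sends the $\ell$th block column of $\Phi(E)$ to
\[
z^\ell Z(z)F_\ell^T=z^\ell\,Z(0)F_\ell^T+(\text{terms of degree greater than }\ell).
\]
For each $\ell$, choose $\rank(Z(0)F_\ell^T)$ columns of this matrix whose coefficients of $z^\ell$ are independent. All of the chosen columns together are independent over $\K$. Indeed, in a non-trivial linear combination, the coefficient of $z^\ell$ is non-zero for the least $\ell$ that occurs. Applying Lemma~\ref{lem:design} to $Z(0)^T$, we conclude that
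\[
\rank\Phi(E)\ge\sum_{\ell=0}^{m-1}\rank\bigl(F_\ell Z(0)^T\bigr)>\frac{km}{2}>\frac n2.\qedhere
\]
\end{proof}

The algorithm in Figure~\ref{fig:rand} runs Freivalds's test on $\Phi(E)$ with $2r$ vectors, without computing $\Phi(E)$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\begin{enumerate}
\item Let $r:=\lceil n^\rho\rceil$. Reject if $E$ fails \textsc{Diagonal}$(r)$.
\item Sample $X_0,\dots,X_{2m-2}\in\{0,1\}^{2r\times2r}$ uniformly and independently.
\item For $0\le\ell<m$, compute $P_\ell A$, where $P_\ell:=\sum_{d=0}^{m-1}X_{d+\ell}D_d$.
\item Accept if $(P_\ell A)(BF_\ell^T)=0$ for all $\ell$, and reject otherwise.
\end{enumerate}
\end{minipage}}
\caption{\textsc{Randomized algorithm for MMV with error $2^{-n^{1+\rho}}$.}}
\label{fig:rand}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:rand-intro}]
The algorithm uses $(2m-1)\cdot4r^2\le20nr$ random bits.

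Suppose that $E\ne0$. If $\rank E\le r$, then Step~1 rejects by Lemma~\ref{lem:diagonal}. Otherwise $\rank\Phi(E)>n/2$ by Lemma~\ref{lem:amplify}. Let $X:=(X_0\mid\dots\mid X_{2m-2})$. The $\ell$th block of $X\Phi(E)$ is $P_\ell EF_\ell^T$, so Step~4 accepts only if $X\Phi(E)=0$. Consider one row $x$ of $X$. Choose $\rank\Phi(E)$ independent rows of $\Phi(E)$, and fix the coordinates of $x$ that correspond to the other rows. At most one setting of the remaining coordinates gives $x\Phi(E)=0$, so this event has probability at most $2^{-n/2}$. The $2r$ rows of $X$ are independent, and hence the algorithm accepts with probability at most $2^{-rn}\le2^{-n^{1+\rho}}$.

Steps~1 and~4 each consist of $m$ products of shape $\langle2r,2n,2r\rangle$. For Step~3, we read the matrices $F_iA=F(g^i)A$ from $VA$ and interpolate entrywise to get all $D_dA$. This takes $\Ot(rn\cdot m)=\Ot(n^2)$ time. Now $P_\ell A$ is the coefficient of $z^{\ell+m-1}$ in
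\[
\Bigl(\sum_{e=0}^{2m-2}X_ez^e\Bigr)\Bigl(\sum_{d=0}^{m-1}D_dA\,z^{m-1-d}\Bigr).
\]
We compute this product by evaluating both factors at $3m-2\le6n$ distinct powers of $g$, multiplying, and interpolating. This takes $\Ot(n^2)$ time plus $3m-2$ products of shape $\langle2r,2r,2n\rangle$. Since $m=O(n^{1-\rho})$ and $\omega(\rho,\rho,1)=\omega(\rho,1,\rho)$, the total time is $O(n^{\beta(\rho)+\eps})$.
\end{proof}

\subsection{MMV for Arbitrary Families of Errors}\label{sec:advice}

A union bound over all errors that satisfy the promise would be too costly when $\delta>1+\rho$. We avoid it by first running a deterministic test that leaves at most one error near each member of $\cE$.

\begin{proof}[Proof of Theorem~\ref{thm:advice-intro}]
There are at most $|\K|^{2n^{1+\rho}}$ matrices over $\K$ of rank at most $n^\rho$. So in both cases of the theorem, the image of $\cE$ in $\K^{n\times n}$ has at most $2^{\kappa n^{1+\rho}}$ elements for an integer $\kappa=O(\log n)$. We again call this image $\cE$.

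Let $t:=\lfloor n^\delta\rfloor$. The algorithm runs \textsc{Rectangles}$(0,2t)$, and then runs the algorithm of Figure~\ref{fig:rand} $\kappa+1$ times, using disjoint parts of the advice as random bits. It accepts if all of these accept. The running time follows from~\eqref{eq:area}, Lemma~\ref{lem:area}, and Theorem~\ref{thm:rand-intro}.

Call a matrix a \emph{survivor} if it is within Hamming distance $t$ of $\cE$ and passes \textsc{Rectangles}$(0,2t)$. If two survivors are within distance $t$ of the same member of $\cE$, then their difference is $2t$-sparse and, by linearity, passes the same test. By Lemma~\ref{lem:rectangles} with $r=0$, this difference is zero. So there are at most $|\cE|$ survivors.

The algorithm can err only on a non-zero survivor. For uniformly random advice, the probability that it accepts some non-zero survivor is at most
\[
2^{\kappa n^{1+\rho}}\cdot2^{-(\kappa+1)n^{1+\rho}}\le2^{-n}.
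\]
The outcome depends on the input only through $E$, so every other advice string is correct on all inputs that satisfy the promise. Over $\Z$, we take a further union bound over the $O(1)$ primes of Section~\ref{sec:standard}.
\end{proof}

\begin{remark}
The advice is much shorter than the input when $\rho<1$, so it can be taken from the input, as in Goldreich and Wigderson~\cite{GW02}. Over $\F_q$, our error bounds also hold when the entries of the $X_e$ are uniform in $\F_q$. Filling them with distinct entries of the original matrix $A$ gives a deterministic algorithm without advice. For all but a $2^{-n}$ fraction of the matrices $A$, it is correct for every $B$ and $C$ that satisfy the promise.
\end{remark}

\section{Barriers to Faster Verification}

In this section $\F$ is a fixed finite field, all exponents are those of $\F$, and $A,B$ are again $n\times n$ matrices.

\begin{definition}
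A \emph{linear test} is a linear map $\Lambda$ on $\F^{n\times n}$. It \emph{detects} a set of matrices if $\Lambda(E)\ne0$ for every non-zero $E$ in the set. Its \emph{cost} is the tensor rank of the bilinear map $(A,B)\mapsto\Lambda(AB)$.

An \emph{entry test} is a linear test of the form $\Lambda(E)=\bigl((PEQ^T)_{i,j}\bigr)_{(i,j)\in G}$, where $P\in\F^{I\times n}$, $Q\in\F^{J\times n}$, and $G\subseteq I\times J$ for finite sets $I,J$. Its \emph{pattern cost} is the rank of
\[
T_G:=\sum_{(i,j)\in G}\ \sum_{k\in[n]}x_{i,k}\,y_{k,j}\,z_{i,j},
\]
the tensor for computing the entries in $G$ of the product of an $I\times n$ matrix and an $n\times J$ matrix.
\end{definition}

Up to a factor of $2$, tensor rank is a lower bound on the size of any arithmetic circuit that computes a bilinear map as a tuple of formal polynomials~\cite{BCS97}. The pattern cost of an entry test is at least its cost. It treats $PA$ and $BQ^T$ as arbitrary matrices and charges nothing for computing them.

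The tests of Section~\ref{sec:algs} are entry tests over $\K$ in which $G$ is a union of rectangles. Expanding $P$ and $Q$ in an $\F$-basis of $\K$ gives entry tests over $\F$ that detect at least the same matrices, with $O(\log^2n)$ times as many rectangles of the same shapes.

\subsection{A Tight Lower Bound for Entry Tests}

We show that no choice of $P$, $Q$, and $G$ is polynomially cheaper than the diagonal test.

\begin{theorem}\label{thm:entry}
Let $n\ge12$ and $2\le r\le n/2$ be integers. Every entry test that detects the matrices of rank at most $r$ has pattern cost at least $n^{\beta(\log_nr)}/72$.
\end{theorem}

\begin{proof}
View $G$ as a bipartite graph. We find a large, well-structured subgraph, and then extract $\Omega(n)$ independent matrix products from $3r$ copies of its tensor.

\emph{Step 1: a subgraph of small degree.} Let $G'$ be a maximal subgraph of $G$ with all degrees at most $r$. We claim that $|G'|\ge rn/2$. If not, then the sets $I'\subseteq I$ and $J'\subseteq J$ of vertices of degree exactly $r$ in $G'$ both have size less than $n/2$. Fix $N\in\F^{n\times r}$ of rank $r$ such that the rows of $QN$ indexed by $J'$ vanish. Let $M$ range over the matrices in $\F^{n\times r}$ such that the rows of $PM$ indexed by $I'$ vanish. The matrices $E=MN^T$ have rank at most $r$ and form a linear space of dimension at least $rn/2$, on which the test must be injective. On this space, $(PEQ^T)_{i,j}=0$ whenever $i\in I'$ or $j\in J'$. So at least $rn/2$ edges of $G$ avoid both $I'$ and $J'$. By maximality they all belong to $G'$, a contradiction.

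\emph{Step 2: coloring.} Give each $i\in I$ an independent uniform color $h(i)\in[r]$. Keep an edge $(i,j)\in G'$ if no other neighbor of $j$ in $G'$ has color $h(i)$. This happens with probability at least $(1-1/r)^{r-1}>1/3$. So for some coloring the kept edges form a graph $G''$ with $|G''|\ge rn/6$. In $G''$, each $j\in J$ has at most one neighbor of each color. Let $d_i\le r$ be the degree of $i\in I$ in $G''$.

\emph{Step 3: separation.} We pass to the algebraic closure of $\F$, which does not increase tensor rank or change the exponents. The polynomial multiplication tensor
\[
\Pi:=\sum_{u\in[r]}\ \sum_{w\in[2r]}a_u\,b_w\,c_{u+w}
\]
then has rank at most $3r$. In $T_G\otimes\Pi$, set all variables to zero except
\[
X_{i,k,u}:=x_{i,k}\otimes a_u,\qquad Y_{k,j,f}:=y_{k,j}\otimes b_{2f},\qquad Z_{i,j,v}:=z_{i,j}\otimes c_{v+2h(i)},
\]
where $u,f,v\in[r]$ and, for the last family, $(i,j)\in G''$. Writing $h=h(i)$, the remaining terms are the products $X_{i,k,u}Y_{k,j,f}Z_{i,j,v}$ with $u-v=2(h-f)$.

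Following~\cite{Ope26}, give these three variables the weights $hu-h^2$, $f^2$, and $-hv$, respectively. A remaining term has total weight
\[
h(u-v)-h^2+f^2=(f-h)^2\ge0 .
\]
Hence $T_G\otimes\Pi$ degenerates to the sum of the terms of weight zero. These have $f=h$ and $u=v$, so their sum is
\[
T':=\sum_{i\in I}\ \sum_{j:\,(i,j)\in G''}\ \sum_{k\in[n]}\ \sum_{u\in[r]}X_{i,k,u}\,Y_{k,j,h(i)}\,Z_{i,j,u}.
\]
The summand for a given $i$ is $\langle r,n,d_i\rangle$. By Step~2, different summands share no $Y$-variable, and they clearly share no other variable. So $T'=\bigoplus_i\langle r,n,d_i\rangle$, and its border rank is at most $3r\cdot\rank T_G$.

\emph{Step 4: counting.} Group the indices $i$ greedily so that the degrees in each group sum to a number in $[r,2r)$, leaving a remainder of total degree less than $r$. The number of groups is at least $(rn/6-r)/(2r)\ge n/24$. Within a group, using the same left factor in all of the products restricts their direct sum to $\langle r,n,r\rangle$. With $\rho:=\log_nr$, Theorem~\ref{thm:asi} now gives
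\[
3r\cdot\rank T_G\ge\frac n{24}\cdot n^{\omega(\rho,1,\rho)},
\]
which is the claimed bound.
\end{proof}

For the sparse part of the error we use a simple padding argument, like the one in~\cite{BGGW25}.

\begin{lemma}\label{lem:rows}
If a linear test is injective on the matrices supported on the first $a$ rows, then its cost is at least $n^{\mu(\log_na)}$.
\end{lemma}

\begin{proof}
If $A$ is supported on the first $a$ rows, then so is $AB$, and a fixed linear map recovers $AB$ from $\Lambda(AB)$. So the cost is at least the rank of $\langle a,n,n\rangle$. Apply Theorem~\ref{thm:asi} with $p=1$.
\end{proof}

\begin{corollary}\label{cor:optimal}
Let $0<\rho\le1$ and $0\le\delta\le2$.
\begin{enumerate}
\item If a random entry test accepts each non-zero matrix with probability at most $2^{-n^{1+\rho}}$, then some test in its support has pattern cost $\Omega(n^{\beta(\rho)})$.
\item There is a set $\cE$ of at most $2^{n^{1+\rho}}$ matrices, all of rank at most $n^\rho$, such that every entry test that detects the matrices within Hamming distance $n^\delta$ of $\cE$ has pattern cost $\Omega(n^{\max\{\mu(\delta-1),\beta(\rho)\}})$.
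\end{enumerate}
\end{corollary}

\begin{proof}
Let $r:=\lfloor n^\rho/(3\log|\F|)\rfloor$, and let $\cE$ be the set of matrices of rank at most $r$. Then $|\cE|\le|\F|^{2nr}<2^{n^{1+\rho}}$. Since $\log_nr=\rho-O(1/\log n)$ and $\beta$ is Lipschitz, Theorem~\ref{thm:entry} shows that detecting $\cE$ requires pattern cost $\Omega(n^{\beta(\rho)})$.

In the first item, some test in the support detects $\cE$ by a union bound. In the second, the test detects $\cE$, which suffices if $\delta\le1$. It also detects all $n^\delta$-sparse matrices. If $\delta>1$, it therefore satisfies the hypothesis of Lemma~\ref{lem:rows} with $a=\lfloor n^{\delta-1}\rfloor$, and so has cost $\Omega(n^{\mu(\delta-1)})$.
\end{proof}

\subsection{A Rigidity Barrier for Explicit Linear Tests}

Corollary~\ref{cor:optimal} accounts for the term $\beta(\rho)$ in Theorem~\ref{thm:det-intro}. Our last result accounts for the other term, and it applies to all linear tests.

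\begin{theorem}\label{thm:rigidity}
Let $\rho+\delta>1$ and $\gamma<\mu(\rho+\delta-1)$. Suppose that a deterministic polynomial-time algorithm, on input $1^n$, outputs the matrix of a linear test of cost $O(n^\gamma)$ that detects the $(n^\rho,n^\delta)$-non-rigid matrices. Then there are a constant $\eta>0$ and a deterministic polynomial-time algorithm that, for all large $n$, outputs a matrix $M\in\F^{n\times n}$ with
\[
\cR_r(M)=\Omega(n^{2+\eta}/r),\qquad\text{where } r=n^\rho .
\]
\end{theorem}

\begin{proof}
By continuity, there is a constant $0<\alpha<\min\{1,\rho+\delta-1\}$ with $\mu(\alpha)>\gamma$. Let $a:=\lceil n^\alpha\rceil$. By Lemma~\ref{lem:rows}, for large $n$ the kernel of the test contains a non-zero matrix supported on the first $a$ rows, and Gaussian elimination finds one. Let $Z\in\F^{a\times n}$ consist of these rows. The test detects all $(r,n^\delta)$-non-rigid matrices, so $\cR_r(Z)>n^\delta$.

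Form $M$ by stacking $\lfloor n/a\rfloor$ copies of $Z$ and padding with zero rows. A matrix of rank at most $r$ differs from $M$ in more than $n^\delta$ entries within each copy. Hence $\cR_r(M)=\Omega(n^{1-\alpha+\delta})$, which is the claim with $\eta:=\rho+\delta-1-\alpha$.
\end{proof}

\end{document}
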